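\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\MM}{\mathcal M}
\newcommand{\XX}{\mathcal X}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}

\begin{document}

\title{Spheres in the moduli space of a $\Spin(7)$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
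\maketitle

\section{Introduction}

In this paper we show that the moduli space of a closed $8$-manifold with holonomy $\Spin(7)$ can have a component which is far from contractible. Its second homotopy group can have infinite rank, and all of its higher homotopy groups can be infinite, with ranks growing at least exponentially. This settles for $\Spin(7)$ the contractibility question that Crowley, Goette and Hertl \cite{CGH} settled for $G_2$, as well as the $\Spin(7)$ version of their question about degrees above $2$. Our spheres come from the period domain of K3 surfaces, and they are told apart by their linking numbers with the walls of that domain. In degree $2$ these numbers remain invariant under all homotopies in the $\Spin(7)$ moduli space, because the manifold has an isometry which no deformation can destroy and which fixes a K3 surface. Examples are given in the last section.

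\subsection{Moduli spaces and special holonomy}
The model for the subject is the K3 surface. Let $\Lambda$ be the even unimodular lattice of signature $(3,19)$ and let $D$ be the contractible space of positive $3$-planes in $\Lambda_\R$. Each root, i.e., each $\delta\in\Lambda$ with $\delta^2=-2$, defines a subspace
$$D_\delta=\{\,z\in D\mid z\perp\delta\,\}$$
of codimension $3$. By the Torelli theorem, marked Ricci-flat K3 surfaces of volume one are parametrized by
$$D^\circ=D-\bigcup_\delta D_\delta ,$$
so the topology of their moduli space is that of an arrangement.

No such description is available for the exceptional holonomy groups. Joyce constructed the first closed examples and proved that their moduli spaces are manifolds \cite{J1,J2}, but this is a local statement. For $G_2$, it remained open whether every component is contractible until Crowley, Goette and Hertl \cite{CGH} found at least $3^{12}$ elements in $\pi_2$ for Joyce's first example. They asked whether resolutions of other ADE singularities lead to classes of higher degree. Hertl \cite{He} then used real homotopy theory to obtain subgroups of positive rank in $\pi_2$ for many generalized Kummer constructions. In both papers a sphere is shown to be essential by studying the fibre bundle that it carries. As far as we know, no non-contractible component has been found for a manifold with full holonomy $\Spin(7)$.

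\subsection{The case of $\Spin(7)$}
Let $M$ be a closed oriented $8$-manifold. Let $\XX$ be the space of torsion-free $\Spin(7)$-structures on $M$, with the $C^\infty$ topology, and let $\DD$ be the identity component of the diffeomorphism group. Joyce's moduli space is
$$\MM=\XX/\DD .$$
We prove the following.

\begin{theo}\label{thm-intro}
There are a closed simply connected $8$-manifold $M$ with holonomy $\Spin(7)$ and a component $\MM_0$ of its moduli space with these properties.

(i) The group $\pi_2(\MM_0)$ contains a free abelian group of infinite rank.

(ii) There is a map $S^2\vee S^2\to\MM_0$ which is injective on all rational homotopy groups. In particular $\pi_n(\MM_0)$ is infinite for every $n\ge2$, and
$$\dim\pi_{n+1}(\MM_0)\otimes\Q\ \ge\ (1+o(1))\,2^n/n .$$

Statement (ii) also holds for a component of the moduli space of the first example of \cite{J1}.
\end{theo}

The manifold $M$ is a resolution of $(X\times X')/(\Z/2)^2$, where $X$ and $X'$ are K3 surfaces, and the spheres are obtained by varying the metric of $X$. Part (ii) is proved by rational homotopy theory. Part (i) cannot be proved from the topology of $M$-bundles, since these form a finitely generated group over $S^2$. It implies that $\pi_2(\XX)$ has infinite rank as well; see Corollary~\ref{cor-X}.

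We need a gluing theorem which is continuous in parameters and equivariant, for an orbifold which is not flat. Section~5 contains a short direct proof.

\section{Some machinery}

Here we collect what we need about $\Spin(7)$-structures and about families of K3 surfaces.

\subsection{$\Spin(7)$-structures}
A general reference is \cite[Ch.~10]{J2}. A $4$-form on an oriented $8$-dimensional vector space is \emph{admissible} if it equals $\frac12\om^2+\re\theta$ for some $\mathrm{SU}(4)$-structure $(\om,\theta)$ inducing the orientation. The admissible forms make up one orbit of $\mathrm{GL}_8^+(\R)$, with stabilizer $\Spin(7)$. Such a form $\Om$ determines a metric, and the infinitesimal action on $\Om$ identifies the traceless symmetric endomorphisms with the space $\Lambda^4_-$ of anti-self-dual $4$-forms. A $\Spin(7)$-structure on $M$ is a pointwise admissible form $\Om$. It is torsion-free exactly when $d\Om=0$, and then its metric is Ricci-flat.

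Suppose that $M$ is closed and simply connected and that $\hat A(M)=1$. Then every $\Om\in\XX$ has holonomy $\Spin(7)$ \cite[Thm.~10.6.1]{J2}. In particular, its parallel $4$-forms are the multiples of $\Om$. The group $\Aut(\Om)$ of diffeomorphisms preserving $\Om$ is finite, by Bochner's theorem. Let $\mathcal H^4_-(\Om)\subset H^4(M,\R)$ be the space of anti-self-dual harmonic forms.

\begin{lem}\label{lem-slice}
Each $\Om\in\XX$ lies in an $\Aut(\Om)$-invariant subset $S\subset\XX$ such that

(a) a diffeomorphism $\phi$ with $\phi^*S\cap S\neq\emptyset$ belongs to $\Aut(\Om)$;

(b) for some neighborhood $\mathcal N$ of $1$ in $\DD$, the action map $\mathcal N\times S\to\XX$ is an open embedding;

(c) an element of $\Aut(\Om)$ which acts trivially on $\mathcal H^4_-(\Om)$ fixes every point of $S$.
\end{lem}

\begin{proof}
Let $g$ be the metric of $\Om$. Take for $S$ the structures in a small invariant neighborhood of $\Om$ whose metrics lie in Ebin's slice at $g$. An isometry of $g$ sends $\Om$ to $\pm\Om$, so (a) and (b) follow from the slice theorem \cite[12.22]{Be}.

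For (c) we may fix the volume. By Koiso's theorem \cite[12.49]{Be}, the Einstein metrics near $g$ in the slice lie on a finite-dimensional submanifold whose tangent space at $g$ is the space $\varepsilon(g)$ of infinitesimal Einstein deformations. Hence they are determined by their $L^2(g)$-projections to $\varepsilon(g)$. The identification of traceless symmetric tensors with $\Lambda^4_-$ embeds $\varepsilon(g)$ equivariantly in $\mathcal H^4_-(\Om)$ \cite{Wa}. So an element $\phi$ as in (c) preserves the metric of every $\Om'\in S$. Then $\phi^*\Om'=\pm\Om'$, and the sign is $+$ because $\Om'$ is close to $\Om$.
\end{proof}

By a \emph{family} over a space $B$ we mean an $M$-bundle with structure group $\DD$, together with torsion-free structures on the fibres which vary continuously in the $C^\infty$ topology. It determines a map $B\to\MM$.

\begin{lem}\label{lem-disc}
Let $n\ge2$. If the map $S^n\to\MM$ of a family is null-homotopic, then the family is isomorphic to the restriction to $S^n$ of a continuous map $D^{n+1}\to\XX$. In particular its bundle is trivial.
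\end{lem}

\begin{proof}
Families are classified by the Borel construction $\mathfrak M=E\DD\times_\DD\XX$. Since $\DD$ acts trivially on cohomology, the finite group $I=\DD\cap\Aut(\Om)$ fixes the slice $S$ pointwise. It follows that $\mathfrak M\to\MM$ is, over each component, a fibre bundle with fibre $BI$. This is the comparison theorem of \cite[\S3]{CGH}. As $\pi_n(BI)=0$, the map $\pi_n(\mathfrak M)\to\pi_n(\MM)$ is injective. So the family extends over the disc, and there its bundle can be trivialized.
\end{proof}

\subsection{Spheres in $D^\circ$}
Orient the tautological $3$-plane bundle over $D$, and let $\mathrm O^+(\Lambda)$ be the group of isometries of $\Lambda$ preserving this orientation. We use the Torelli theorem in the following form; see \cite[Ch.~12]{Be}, \cite[\S7.3]{J2} and \cite{Ba}. There is a smooth universal bundle $\EE\to D^\circ$ of marked Ricci-flat K3 surfaces of volume one, whose fibre over $z$ has $z$ as its space of self-dual classes. The action of $\mathrm O^+(\Lambda)$ on $D^\circ$ lifts to a smooth action on $\EE$ by fibrewise isometries, compatible with the markings.

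The $D_\delta$ are connected, and they form a locally finite collection. For a map $s:S^2\to D^\circ$, the projection $\delta^+$ of $\delta$ to the tautological plane never vanishes along $s$. In an oriented trivialization over $D$ it has a degree $\lk(s,\delta)$, the \emph{linking number} of $s$ with $D_\delta$. Note that $\lk(s,-\delta)=-\lk(s,\delta)$. By general position $D^\circ$ is simply connected, and $\pi_2(D^\circ)$ is freely generated by small meridian spheres, one around each $D_\delta$.

We need two facts about the bundle $s^*\EE$. The first is due to Baraglia \cite{Ba}; compare also \cite{Sm}.

\begin{lem}\label{lem-SW}
If $s^*\EE$ is trivial as a bundle of smooth manifolds, then $\lk(s,\delta)=0$ for every root $\delta$.
\end{lem}

\begin{proof}
We recall the argument. We have a sphere of Ricci-flat metrics on a fixed K3 surface, and it bounds a $3$-ball of Riemannian metrics. For the $\mathrm{spin}^c$ structure with $c_1=2\delta$, the Dirac operator has complex index $1$ and the Seiberg--Witten equations have expected dimension $-2$. By the wall crossing formula for families \cite{LL}, the signed number of solutions over the boundary sphere is $\pm\lk(s,\delta)$. But there are no solutions there. Zero scalar curvature forces the spinor to vanish, and $\delta^+\ne0$ excludes reducible solutions.
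\end{proof}

The second fact is the classical effect of a flop on a cubic form. We obtain it by replacing a sphere by a combination of meridians, as is done for theta integrals in \cite[\S\S5, 7]{FK}.

\begin{lem}\label{lem-cubic}
There is a linear map $x\mapsto\tilde x$, extending classes $x\in\Lambda_\Q$ on the fibre to classes in $H^2(s^*\EE,\Q)$, such that
\begin{equation}\label{cubic}
\int_{s^*\EE}\tilde x^3=\pm\sum_{\{\pm\delta\}}\lk(s,\delta)\,(x\cdot\delta)^3 .
\end{equation}
The sign does not depend on $s$.
\end{lem}

\begin{proof}
Extensions exist by the Wang sequence. Changing them adds to the left side the product of $x\cdot x$ with an arbitrary linear form. Modulo such products, both sides are additive on $\pi_2(D^\circ)$. They are also equivariant for $\mathrm O^+(\Lambda)$, which is transitive on roots. So it suffices to treat one meridian.

Take a K3 surface with Picard group $\Z\delta$, and a small holomorphic disc $\Delta$ of deformations along which the period of $\delta$ has a simple zero. Moving the K\"ahler class across $\delta^\perp$ as well, we get a cylinder $\Delta\times[-\epsilon,\epsilon]$ in $D$ transverse to $D_\delta$. Its boundary is a meridian. The top and bottom discs carry holomorphic families $\mathcal Y^\pm$, whose central fibres contain rational curves of class $\pm\delta$. The two families are identified over the punctured disc, and they differ by the Atiyah flop of these curves \cite{BR}. The bundle over the meridian is the union of $\mathcal Y^+$ and $\mathcal Y^-$ along the boundary, with one orientation reversed.

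Let $x^\pm$ be the classes given by $x$ on $\mathcal Y^\pm$, pulled back to the common blow-up, and let $E\simeq\mathbb P^1\times\mathbb P^1$ be the exceptional divisor. Put $m=x\cdot\delta$. On $E$ the classes $x^+$ and $x^-$ have bidegrees $(m,0)$ and $(0,-m)$, and $x^+-x^-=-m[E]$. Thus the integral is
$$-m\int_E\big((x^+)^2+x^+x^-+(x^-)^2\big)=m^3 .\qedhere$$
\end{proof}

\section{The main result}

Let $K=\{1,k_1,k_2,k_3\}$ be the Klein four-group, and let $\chi_a$ be its character with kernel $\{1,k_a\}$. A \emph{$K$-surface} is a K3 surface with a hyperk\"ahler triple $(\om_1,\om_2,\om_3)$ and an isometric action of $K$ such that $k^*\om_a=\chi_a(k)\,\om_a$. Such actions are familiar from the study of real Enriques surfaces \cite{DIK}. For the $a$-th complex structure, $k_a$ is a non-symplectic holomorphic involution, so its fixed set is a smooth curve, possibly empty or disconnected.

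Our first $K$-surface is the Kummer surface $X$ of $\R^4/\Z^4$, with complex coordinates $x_1+ix_4$ and $x_2+ix_3$, and with the action induced by
\begin{equation}\label{action}
k_1(x)=(\tfrac12-x_1,\tfrac12-x_2,x_3,x_4),\qquad
k_2(x)=(-x_1,x_2,\tfrac12-x_3,x_4).
\end{equation}
These two maps are antiholomorphic. By averaging we find a K\"ahler class $\kappa$ with $k^*\kappa=\chi_3(k)\kappa$. We take for $\om_3$ the Ricci-flat form in $\kappa$, and for $\om_1+i\om_2$ the appropriate positive multiple of the standard holomorphic $2$-form. The group $K$ permutes the sixteen exceptional curves freely. The fixed sets $C_1$ and $C_2$ of $k_1$ and $k_2$ each consist of two tori, and $k_3$ has no fixed point.

Let $X'$ be a second $K$-surface, with triple $(\om'_a)$ and fixed curves $C_a'$. We always assume that
\begin{itemize}
\item[(A)] $C_1'$ and $C_2'$ are non-empty.
\end{itemize}
For part of the result we also assume that
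\begin{itemize}
\item[(B)] each of $C_1'$ and $C_2'$ is a single $2$-sphere, and there is an involution $\sigma\ne1$ of $X'$ which preserves the $\om_a'$ and commutes with $K$, such that $K$ acts trivially on the $(-1)$-eigenspace of $\sigma$ in $H^2(X',\R)$ and some fixed point $p$ of $\sigma$ has trivial stabilizer in $K$.
\end{itemize}

The product $W=X\times X'$ carries the $K$-invariant torsion-free $\Spin(7)$-structure
$$\Om_0=\mathrm{vol}_X+\mathrm{vol}_{X'}-\sum_a\om_a\wedge\om'_a .$$
For each cyclic permutation $(a,b,c)$ of $(1,2,3)$ we have $\Om_0=\frac12\om^2+\re\theta$, where
\begin{equation}\label{CY}
\om=\om_a-\om_a',\qquad\theta=-(\om_b+i\om_c)\wedge(\om_b'-i\om_c').
\end{equation}
This Calabi--Yau structure is preserved by $k_a$. The other two involutions send it to $(-\om,\bar\theta)$.

The points of $W$ with non-trivial stabilizer form the submanifolds $Z_a=C_a\times C_a'$, $a=1,2$. These are disjoint, since $k_3$ acts freely. The normal bundle $N$ of $Z_a$ is a complex plane bundle for the structure (\ref{CY}), and $k_a$ acts on it by $-1$. Let $\tilde N\to N/\{\pm1\}$ be the fibrewise minimal resolution. The group $K/\langle k_a\rangle$ acts freely on $\tilde N$. Gluing in the quotient by means of the exponential map, for $a=1$ and $2$, we obtain a closed oriented manifold
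$$M\longrightarrow W/K .$$

\begin{theo}\label{thm-main}
(i) The manifold $M$ is simply connected and $\hat A(M)=1$.

(ii) There are a simply connected manifold $B$, a smooth map $z:B\to D^\circ$ parametrizing deformations of the $K$-surface $X$, and a family of torsion-free $\Spin(7)$-structures on the resulting $M$-bundle over $B$. The group $\pi_2(B)$ is free abelian of infinite rank, and $s\in\pi_2(B)$ vanishes if and only if $\lk(z\circ s,\delta)=0$ for all roots $\delta$.

(iii) Let $f:B\to\MM$ be the map defined by this family. There is a map $S^2\vee S^2\to B$ whose composition with $f$ is injective on all rational homotopy groups.

(iv) If (B) holds, then $f_*:\pi_2(B)\to\pi_2(\MM)$ is injective.
\end{theo}

\begin{rem}
(a) By (i), all the structures in question have holonomy $\Spin(7)$.

(b) Theorem~\ref{thm-intro} follows from Theorem~\ref{thm-main} and the examples of section~6. Indeed, $\pi_{n+1}(S^2\vee S^2)\otimes\Q$ is the part of degree $n$ of the free graded Lie algebra on two generators of degree one. Its dimension is positive for all $n\ge1$ and is asymptotic to $2^n/n$.
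\end{rem}

\begin{cor}\label{cor-X}
If (B) holds, then for some component of $\XX$ the image of $\pi_2(\XX)$ in $\pi_2(\MM)$ has infinite rank.
\end{cor}

\begin{proof}
For a closed manifold of even dimension at least $6$ with finite fundamental group, the homotopy groups of the diffeomorphism group are finitely generated \cite{BKK}. So the kernel of $\pi_2(B)\to\pi_2(B\DD)=\pi_1(\DD)$ has infinite rank. Over an element of this kernel the $M$-bundle is trivial, and the family is given by a sphere in $\XX$. Now apply (iv).
\end{proof}

\subsection{Comparison with \cite{CGH} and \cite{He}}
The families in those papers arise from flat orbifolds, by rotating the Eguchi--Hanson spaces used in the resolution. This produces one sphere for each suitable singular stratum. Our base $B$ reaches far from the flat limit and surrounds the walls of a whole affine root system of type $\tilde D_4$. Its non-orthogonal roots give the Whitehead products in (iii), and its infinitely many parallel walls give the infinite rank in (iv). The spheres of Corollary~\ref{cor-X} carry trivial $M$-bundles, so they are invisible to every invariant of such bundles. We make no claim about the coarse quotient of $\XX$ by the full diffeomorphism group.

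\section{Proofs}

\subsection{The topology of $M$}
By (A), the group $K$ is generated by elements having fixed points on the simply connected manifold $W$. Hence $W/K$ is simply connected \cite{Ar}. So is $M$, because the resolution replaces $\C^2/\{\pm1\}$ fibrewise by the simply connected space $T^*\mathbb P^1$.

To compute $\hat A(M)$, give $X$ a $K$-invariant metric which near $C_1\cup C_2$ is the flat metric of the torus. A neighborhood of $Z_a$ in $W$ is then the Riemannian product of the flat surface $C_a$ with a $6$-manifold, and the resolution changes only the second factor. So $M$ has a metric which agrees with that of $W/K$ outside these neighborhoods, and which inside them is again locally such a product. Pontryagin forms of degree $8$ vanish on these products. Therefore $\hat A(M)=\frac14\hat A(W)=1$, which proves (i).

\subsection{The base $B$}
Identify $H^2(X,\Z)$ with $\Lambda$, and let $\Lambda_a\subset\Lambda_\R$ be the $\chi_a$-eigenspace. The coordinate $x_2+ix_3$ defines an elliptic fibration of $X$, with fibre class $F\in\Lambda_3$. It has four singular fibres, all of type $I_0^*$, and $K$ permutes them simply transitively. Let $R\subset\Lambda$ be the lattice spanned by the central component and three other components of one of them. It is a negative definite root lattice of type $D_4$, and its four translates $kR$ are mutually orthogonal. For $v\in R_\R$ put
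$$v^{(a)}=\sum_{k\in K}\chi_a(k)\,kv\ \in\Lambda_a .$$

Scale $\kappa$ so that $\kappa\cdot F=1$, project it to the orthogonal complement of the $kR$, and add a large positive multiple of $F$. This gives a $(1,1)$-class $G\in\Lambda_3$, orthogonal to all $kR$, with $G\cdot F=1$ and $G^2>2$. For $\zeta=(\zeta_1,\zeta_2,\zeta_3)\in R_\R^3$, let $z(\zeta)$ be the span of the three orthogonal vectors
\begin{equation}\label{periods}
[\om_1]+\zeta_1^{(1)},\qquad[\om_2]+\zeta_2^{(2)},\qquad
\kappa(\zeta_3)=G+\zeta_3^{(3)}-2(\zeta_3\cdot\zeta_3)F .
\end{equation}
We have $\kappa(\zeta_3)^2=G^2$ and $\kappa(\zeta_3)\cdot F=1$. So $z(\zeta)\in D$ if $\zeta_1$ and $\zeta_2$ are small. For a root $\alpha$ of $R$, $m\in\Z$ and $k\in K$, the plane $z(\zeta)$ is orthogonal to the root $k(\alpha+mF)$ exactly on the wall
\begin{equation}\label{walls}
\zeta_1\cdot\alpha=0,\qquad\zeta_2\cdot\alpha=0,\qquad\zeta_3\cdot\alpha+m=0 .
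\end{equation}

No other roots occur when $\zeta_1=\zeta_2=0$. Indeed, a root $\delta\perp z(\zeta)$ is then of type $(1,1)$. The Cauchy--Schwarz inequality in the negative definite space $\kappa(\zeta_3)^\perp\subset H^{1,1}(X,\R)$ gives
$$(\delta\cdot F)^2\le2/G^2<1,$$
so $\delta\cdot F=0$. One of $\pm\delta$ is effective, hence supported on fibres, and so $\delta$ has the form $k(\alpha+mF)$.

By local finiteness, no other roots occur on some open neighborhood $\mathcal U$ of the subspace $\zeta_1=\zeta_2=0$. We choose $\mathcal U$ star-shaped in the variables $(\zeta_1,\zeta_2)$, and let $B$ be the complement in $\mathcal U$ of the walls (\ref{walls}). The set $\mathcal U$ is contractible, and the walls are connected of codimension $3$. So $B$ is simply connected, and $\pi_2(B)$ is generated by one meridian $s_{\alpha,m}$ for each pair $\pm(\alpha,m)$. Since $K$ acts on the frame (\ref{periods}) by rotations, we can orient this meridian so that
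\begin{equation}\label{linking}
\lk\big(z\circ s_{\alpha,m},\,k(\alpha+mF)\big)=1\qquad\text{for all }k\in K.
\end{equation}
Its linking numbers with all other $D_\delta$ vanish. This proves the assertions about $\pi_2(B)$ in (ii).

The group $K$ acts on $\EE_X=z^*\EE$ and makes each fibre a $K$-surface $X_b$, with triple obtained by normalizing (\ref{periods}). For a suitable $\zeta_3$, the class $\kappa(\zeta_3)$ is $\kappa$ plus a positive multiple of $F$, and so is K\"ahler on $X$. Hence one fibre is the Kummer surface with the action (\ref{action}), and all fibres are equivariantly diffeomorphic to it. Carrying out the construction of section~3 on $X_b\times X'$, we get a smooth $M$-bundle $\EE_M\to B$ with fibres $M_b$. Its structure group reduces to $\DD$, since $B$ is simply connected.

The following statement, which we prove in the next section, completes the proof of (ii).

\begin{prop}\label{prop-glue}
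There are torsion-free $\Spin(7)$-structures on the fibres $M_b$ which depend continuously on $b\in B$ in the $C^\infty$ topology. They are invariant under every diffeomorphism of $X'$ which preserves the $\om_a'$ and commutes with $K$.
\end{prop}

\subsection{Whitehead products}
For a simply connected space $E$, let $L(E)$ be the graded Lie algebra of rational homotopy groups of its loop space. Thus $\pi_{n+1}(E)\otimes\Q$ sits in degree $n$. All brackets and derivations below are graded.

Let $Y=X/K$ and $\EE_Y=\EE_X/K$. The projection $W\to X$ induces a fibrewise map $\EE_M\to\EE_Y$. The space $Y$ is simply connected \cite{Ar}, and $H^*(Y,\Q)=H^*(X,\Q)^K$. The torus has no invariant classes in degree $2$, and the exceptional curves form four free orbits. So $H=H_2(Y,\Q)$ has dimension $4$, and the natural map $R_\Q\to H$ is a similarity.

Rationally, $Y$ is a wedge of four $2$-spheres with one $4$-cell, attached along the non-degenerate symmetric tensor $w\in H\otimes H$ given by the cup product. By a theorem of Neisendorfer, see \cite{Bg}, the Lie algebra $L(Y)$ is generated by $H$, and its enveloping algebra is
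$$\mathcal A=T(H)/(w).$$

Choose roots $\alpha_1,\alpha_2,\alpha_3$ in a subsystem $A_3\subset D_4$ with $\alpha_i\cdot\alpha_j=-1$ for $i\neq j$. Let $y_1,y_2,y_3$ be their images in $H$, and let $y_0\ne0$ be orthogonal to them. We scale the intersection form on $H$ so that $(y_i,y_i)=2$ and $(y_i,y_j)=1$ for distinct $i,j\ge1$. Up to a factor we then have
\begin{equation}\label{relation}
w=c\,y_0^2+w',\qquad w'=y_1^2+y_2^2+y_3^2-\tfrac14(y_1+y_2+y_3)^2,
\end{equation}
with $c\neq0$. Put $s_i=s_{\alpha_i,0}$.

\begin{lem}\label{lem-der}
The classes $s_i$ have lifts $\tilde s_i\in L(s_i^*\EE_Y)$ whose adjoint actions on $L(Y)$ are, up to a common non-zero factor, the derivations $\theta_i$ of degree one given by
$$\theta_i(y)=(y,y_i)\,y_i^2,\qquad y\in H .$$
\end{lem}

\begin{proof}
Let $E=s_i^*\EE_Y$. This bundle has a section, so $L(Y)$ is an ideal of $L(E)$. Let $h\in H^2(E,\Q)$ be the class pulled back from $S^2$. Since $K$ is finite and fixes $h$, every extension of a $K$-invariant class to $s_i^*\EE_X$ is $K$-invariant. So (\ref{cubic}) and (\ref{linking}) give extensions $\tilde x\in H^2(E,\Q)$ of the classes $x\in H^2(Y,\Q)$ such that
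$$\int_E\tilde x^3=\lambda\,\langle x,y_i\rangle^3,$$
where $\lambda\ne0$ does not depend on $i$. Let $\tilde s_i\in H_2(E,\Q)$ be the lift of $s_i$ annihilated by all $\tilde x$.

By Whitehead's exact sequence, the bracket $\mathrm{Sym}^2H_2(E,\Q)\to\pi_3(E)\otimes\Q$ kills the image of $H_4(E,\Q)$ under the dual of the cup product. Applied to $\tilde x\cap[E]$, this gives
$$2\,[\tilde s_i,x^\vee]+\lambda\,\langle x,y_i\rangle\,[y_i,y_i]=0,$$
where $x^\vee\in H$ is the Poincar\'e dual of $x$. Since $[y_i,y_i]=2y_i^2$, the lemma follows.
\end{proof}

The next argument is modeled on the infinitesimal Artin representation of the pure braid group.

\begin{lem}\label{lem-free}
Let $u$ be a non-zero element of degree $n$ of the free graded Lie algebra on two generators $\xi_1,\xi_2$ of degree one. Then the derivation $\theta=u(\theta_1-\theta_3,\theta_2-\theta_3)$ of $\mathcal A$ is not inner.
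\end{lem}

\begin{proof}
Let $T'$ be the free associative algebra on $y_1,y_2,y_3$. It embeds in $\mathcal A$, because by (\ref{relation}) the assignments
$$y_i\mapsto\begin{pmatrix}y_i&0\\0&y_i\end{pmatrix},\qquad y_0\mapsto\begin{pmatrix}0&-w'/c\\1&0\end{pmatrix}$$
define a homomorphism $\mathcal A\to M_2(T')$. The $\theta_i$ preserve $T'$ and kill $y_0$.

Suppose that $\theta=\ad v$ with $v\in\mathcal A$ of degree $n$. Then $[v,y_0]=0$. Over $\C$ we may write $w'=v_1v_2+v_2v_1+v_3^2$ in a suitable basis of the span of $y_1,y_2,y_3$. The monomial $v_1v_2$ does not overlap itself, so the words in $v_1,v_2,v_3,y_0$ which do not contain it form a basis of $\mathcal A_\C$. Multiplication by $y_0$ on either side takes such words to such words. Looking at a word of $v$ with the fewest initial letters $y_0$, we see from $vy_0=\pm y_0v$ that $v$ is a multiple of $y_0^n$. If $n$ is odd, then $[y_0^n,y_0]\ne0$ and so $v=0$. In either case $v=\mu\,(w')^m$ for some $\mu\in\Q$ and $m\ge1$.

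Now consider the algebra
$$\mathcal B=\Q\langle e_0,e_1,e_2,e_3\rangle/(e_0^2,e_1^2,e_2^2,e_3^2),$$
with generators of degree one. The words without two equal adjacent letters form a basis. Let $J$ be the ideal generated by $e_0$. For $i=1,2,3$ define a derivation $\hat\theta_i$ of $\mathcal B$ by
$$\hat\theta_i(e_0)=[e_i,e_0],\qquad\hat\theta_i(e_i)=-[e_i,e_0],\qquad\hat\theta_i(e_j)=0\quad(j\ne0,i).$$
Since $(e_i-e_0)^2=-[e_i,e_0]$, the homomorphism $T'\to\mathcal B$, $y_i\mapsto e_i-e_0$, intertwines $\theta_i$ with $\hat\theta_i$. Put $\hat\theta=u(\hat\theta_1-\hat\theta_3,\hat\theta_2-\hat\theta_3)$.

The derivation $\hat\theta$ takes values in $J$. Modulo $J$, the image of $w'$ is $-\frac14e^2$, where $e=e_1+e_2+e_3$. So the identity $\theta(y_1)=\mu[(w')^m,y_1]$ implies that $\mu(e^{2m}e_1-e_1e^{2m})=0$. The product $e^{2m}e_1$ contains words which do not begin with $e_1$, and hence $\mu=0$. It follows that $\hat\theta(e_i)=\hat\theta(e_0)$ for all $i$. But every $\hat\theta_i$ kills $e_0+e$. Therefore $\hat\theta(e_0)=0$.

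On the other hand, induction on $n$ gives
$$\hat\theta_{i_1}\cdots\hat\theta_{i_n}(e_0)\equiv(-1)^{n(n-1)/2}\,(\ad e_{i_n})\cdots(\ad e_{i_1})\,e_0\pmod{J^2}.$$
This signed reversal of words is $(-1)^n$ times the antipode, so it multiplies Lie elements of degree $n$ by $(-1)^{n+1}$. Thus
$$\hat\theta(e_0)\equiv\pm[\,u(e_1-e_3,e_2-e_3),\,e_0\,]\pmod{J^2}.$$
Looking at the words which end in $e_0$, we conclude that $u(e_1-e_3,e_2-e_3)=0$.

This is impossible, because $e_1-e_3$ and $e_2-e_3$ generate a free associative algebra. To see this, let $d$ be the derivation of $\Q\langle\xi_1,\xi_2\rangle$ with $d\xi_i=-\xi_i^2$. Let $e_3$ act by $d$, and let $e_i$ act by $d+\xi_i$ for $i=1,2$. These three operators have square zero, and $e_i-e_3$ acts as left multiplication by $\xi_i$.
\end{proof}

We can now prove (iii). Pull all bundles back along $s_1\vee s_2\vee s_3$, and map $S^2\vee S^2$ to this wedge by the classes $s_1-s_3$ and $s_2-s_3$. Over the wedge, $\EE_Y$ has a section, so $L(Y)$ is the kernel of the projection from $L(\EE_Y)$ to the Lie algebra of the base.

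Suppose that a non-zero $u\in\pi_{n+1}(S^2\vee S^2)\otimes\Q$ maps to zero in $\pi_{n+1}(\MM)\otimes\Q$. Replacing $u$ by a multiple, we may assume that it is a homotopy class which dies in $\MM$. By Lemma~\ref{lem-disc}, the bundle $u^*\EE_M$ is trivial. The resulting map $S^{n+1}\times M\to\EE_Y$ provides a lift of $u$ to $L(\EE_Y)$ which commutes with the image of $L(M)$ in $L(Y)$. That image is all of $L(Y)$, since $H_2(M,\Q)\to H$ is onto.

The lift just found differs from the lift $u(\tilde s_1-\tilde s_3,\tilde s_2-\tilde s_3)$ by an element of $L(Y)$. So the latter acts on $L(Y)$ by an inner derivation, contrary to Lemmas~\ref{lem-der} and~\ref{lem-free}. This proves (iii).

\subsection{A symmetry which persists}
Assume (B). The involution $1\times\sigma$ of $W$ induces an involution of each $M_b$, which we again call $\sigma$. It preserves the structures of Proposition~\ref{prop-glue}. The fixed points of $\sigma$ on $X'$ are isolated, and the orbit $Kp$ is free. So $X_b\times\{p\}$ embeds in $M_b$ as a component of the fixed set of $\sigma$. These components form a subbundle of $\EE_M$ isomorphic to $\EE_X$.

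\begin{lem}\label{lem-pos}
The intersection form is positive definite on the $(-1)$-eigenspace of $\sigma$ in $H^4(M,\R)$.
\end{lem}

\begin{proof}
As a topological space $M=\widehat W/K$, where $\widehat W$ is the blow-up of $W$ along $Z_1$ and $Z_2$. We have
$$H^4(\widehat W)=H^4(W)\oplus H^2(Z_1)\oplus H^2(Z_2).$$
The involution $\sigma$ is holomorphic for each of the structures (\ref{CY}), and it acts trivially on the cohomology of $Z_a=C_a\times S^2$. So the eigenspace in question is that of $H^4(W)^K$. By (B), it equals $H^2(X)^K\otimes V$, where $V\subset H^2(X')^K$ is the $(-1)$-eigenspace of $\sigma$. On a $K$-surface, invariant classes are orthogonal to the hyperk\"ahler triple. So both factors are negative definite, and their tensor product is positive definite.
\end{proof}

Let $\Gamma$ be the group of orientation-preserving diffeomorphisms of $M$ which act on $H^4(M,\R)$ as $1$ or as $\sigma$. For any $\Om\in\XX$, the group $\Gamma\cap\Aut(\Om)$ preserves the negative definite space $\mathcal H^4_-(\Om)$. By Lemma~\ref{lem-pos}, it acts trivially there. Lemma~\ref{lem-slice} now shows that
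\begin{equation}\label{persist}
\Gamma\cap\Aut(\Om')=h(\Om')\,\big(\Gamma\cap\Aut(\Om)\big)\,h(\Om')^{-1}
\end{equation}
for all $\Om'$ near $\Om$, where $h$ is a continuous map to $\DD$.

Suppose that $s\in\pi_2(B)$ and $f_*s=0$. By Lemma~\ref{lem-disc}, the family over $s$ is the boundary of a continuous family $\Om_\tau\in\XX$, $\tau\in D^3$. Our involution becomes a continuous choice of elements $\sigma_\tau\in\Gamma\cap\Aut(\Om_\tau)$ for $\tau\in S^2$. By (\ref{persist}), these finite groups form a covering space of $D^3$, which must be trivial. So $\sigma_\tau$ extends over $D^3$, and locally it is conjugate to a constant involution by a continuous family of diffeomorphisms.

The fixed sets of the $\sigma_\tau$ therefore form a bundle of smooth manifolds over $D^3$. One component of this bundle extends $s^*\EE_X$, and so $s^*\EE_X$ is trivial. By Lemma~\ref{lem-SW}, all linking numbers of $z\circ s$ vanish, and $s=0$ by (ii). This proves (iv).

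\section{Proof of Proposition~\ref{prop-glue}}

Gluing bundles of Eguchi--Hanson spaces into an orbifold which is not flat goes back, for $G_2$, to Joyce and Karigiannis \cite{JK}. Resolutions of $\Spin(7)$-orbifolds are treated by Majewski \cite{Ma}, and we claim no novelty for the existence of an individual structure. We solve the equation used by Joyce \cite{J1}, but we estimate it by commuting with vector fields tangent to the singular set. With these norms an error of size $o(t^2)$ in $L^2$ is enough, and no correction terms are needed.

We drop $b$ from the notation. All constants are independent of the small parameter $t>0$ and locally uniform in $b$.

\subsection{An approximate solution}
Let $\pi:N\to Z$ be the normal bundle of $Z=Z_a$. It is a Hermitian holomorphic bundle for the structure (\ref{CY}); let $r$ be the norm in its fibres. Along $Z$, the form $\theta$ is a section of $K_Z\otimes\det N^*$. It defines a holomorphic volume form $\theta_N$ on the total space of $N$, and also on $\tilde N$. For a function $u$, consider the closed form
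$$\Om[u]=\tfrac12\big(\pi^*\om+\tfrac i2\partial\bar\partial u\big)^2+\re\theta_N .$$
The closed form $\exp^*\Om_0-\Om[r^2]$ vanishes at the points of $Z$. The radial homotopy formula writes it as $d\beta$, with $\beta$ smooth and $|\beta|=O(r^2)$.

Let $u_t$ be the Eguchi--Hanson potential, defined by $u_t'(x)=\sqrt{1+t^4/x^2}$ and $u_t(x)-x\to0$ as $x\to\infty$. Fix a smooth function $\chi_0$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $r_t=t^{4/5}$ and $\chi=\chi_0(r/r_t)$, and let
$$\tilde\Om_t=\Om\big[\,r^2+\chi\,(u_t(r^2)-r^2)\,\big]+d\big((1-\chi)\beta\big).$$
This form is smooth on $\tilde N$ near the exceptional set, and it equals $\exp^*\Om_0$ for $r\ge2r_t$. It is unchanged when $(\om,\theta)$ is replaced by $(-\om,\bar\theta)$. So it extends by $\Om_0$ to a closed $4$-form on $M$.

Cover $Z$ by finitely many small coordinate balls $O$, with coordinates $q$ and with unitary frames of $N$. Then $\tilde N|_O=O\times T^*\mathbb P^1$. On the part where $r\le r_0$, for a fixed small $r_0$, we use the product of the Euclidean metric with the Eguchi--Hanson metric of scale $t$. Put $\rho=(r^4+t^4)^{1/4}$. For a tensor $T$ we write $T=O^*(\lambda)$ if
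$$|\,\partial_q^{\,j}\,\nabla_{\mathrm{fibre}}^{\,l}T\,|\le C_{j,l}\,\lambda\,\rho^{-l}\qquad\text{for all }j,l\ge0.$$

With respect to the Chern connection, $\frac i2\partial\bar\partial u_t(r^2)$ is the sum of two terms. The vertical term is the Eguchi--Hanson form. The horizontal term at a vector $v$ is a constant times $\rho^2\langle\mathsf R v,v\rangle/|v|^2$, where $\mathsf R$ is the curvature of $N$, and so it is $O^*(\rho^2)$. Let $\Om^s_t$ be the form obtained from $\Om[u_t(r^2)]$ by omitting the horizontal term. It is admissible, since the Eguchi--Hanson metric has the Euclidean volume form. Moreover $\Om_t^s=O^*(1)$, and its metric is uniformly equivalent to the product metric.

On the region $r_t\le r\le3r_t$ we have $u_t(r^2)-r^2=O^*(t^4r_t^{-2})$ and $\beta=O^*(r_t^2)$. Hence
$$\tilde\Om_t-\Om^s_t=O^*\big(r_t^2+t^4r_t^{-4}+r_t\big)=O^*(t^{4/5})\qquad\text{for }r\le3r_t .$$
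For $r\le 3r_t$, let $\Om_t$ be the admissible form nearest to $\tilde\Om_t$ in the metric of $\Om_t^s$. It equals $\Om_0$ for $r\ge2r_t$, so it extends to a $\Spin(7)$-structure on $M$. Then $\Om_t=O^*(1)$ in all the charts, and
\begin{equation}\label{error}
\phi:=\tilde\Om_t-\Om_t=O^*(t^{4/5}),\qquad\mathrm{vol}(\operatorname{supp}\phi)=O(t^{16/5}).
\end{equation}
From now on, norms and the Hodge star refer to the metric of $\Om_t$.

\subsection{The norms}
Choose finitely many vector fields on $T^*\mathbb P^1$ which span every tangent space and which, for $r\ge1$, are real linear vector fields on $\C^2/\{\pm1\}$. Push them forward by the dilation with factor $t$. In each chart take these fields and the four fields $\partial/\partial q_i$. Multiply them by a fixed cutoff function of $q$ and by $\chi_0(2r/r_0)$, where the interiors of the sets on which the first cutoffs equal $1$ cover $Z$. Add finitely many fixed vector fields which are supported away from the exceptional sets and span the tangent spaces outside $\{r<r_0/4\}$.

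This gives a list of vector fields on $M$ whose length does not depend on $t$. For a word $I$ in this list, let $\LL_I$ be the iterated Lie derivative. In any of the charts, each of our fields $V$ has base component $O^*(1)$ and fibre component $O^*(\rho)$, and $\nabla V=O^*(1)$. Here a change of unitary frame only adds a Killing field of the fibre, which is $O^*(\rho)$. So $\LL_V$ preserves each class $O^*(\lambda)$ with $\lambda$ constant. In particular
\begin{equation}\label{bounded}
|\LL_I\Om_t|\le C_I,\qquad|\LL_I\phi|\le C_I\,t^{4/5}.
\end{equation}
A smooth $\mathrm{GL}_8^+(\R)$-equivariant function of tensors commutes with pull-back, so the chain rule applies to its Lie derivatives. The first bound in (\ref{bounded}) therefore holds also for the metric, for its inverse, and for the projection $\pi_+$ to the self-dual $4$-forms.

For a $4$-form $\xi$, put
$$\|\xi\|=t^{-2}\sum_{|I|\le16}\|\LL_I\xi\|_{L^2}.$$
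For fixed $t$ this is equivalent to the Sobolev norm of $H^{16}$. By (\ref{error}) and (\ref{bounded}),
\begin{equation}\label{small}
\|\phi\|\le C\,t^{-2}\,t^{4/5}\,t^{8/5}=C\,t^{2/5}.
\end{equation}

\begin{lem}\label{lem-sob}
For $|I|\le8$ we have $\sup|\LL_I\xi|\le C\|\xi\|$.
\end{lem}

\begin{proof}
We claim that every smooth function $\psi$ satisfies
$$\sup|\psi|\le C\,t^{-4}\sum_{|I|\le8}\|\LL_I\psi\|_{L^1}.$$
Near a point with $r\le2t$, dilate the fibre by $t^{-1}$. Near a point with $2t\le r\le r_0/4$, dilate it by $r^{-1}$. In either case we arrive at a fixed region on which some of our fields are fixed fields spanning the tangent spaces, and on which the volume form is at least $t^4$ times a fixed volume form. The claim follows from the embedding $W^{8,1}\subset C^0$ in dimension $8$. Away from the exceptional sets no dilation is needed. Now apply the claim to $\psi=|\LL_I\xi|^2$, using Leibniz's rule and the bounds on the metric.
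\end{proof}

For a $4$-form $\gamma$ with coexact part $\gamma_c$, put $P\gamma=\gamma_c-*\gamma_c$. Since $*\gamma_c$ is exact, $P\gamma$ is anti-self-dual and $dP\gamma=d\gamma$.

\begin{lem}\label{lem-P}
We have $\|P\gamma\|\le C\|\gamma\|$.
\end{lem}

\begin{proof}
The form $\xi=\gamma-P\gamma$ is closed, with $\pi_+\xi=\pi_+\gamma$ and $\|\xi\|_{L^2}\le3\|\gamma\|_{L^2}$. For $|I|\ge1$ the form $\LL_I\xi$ is exact, by Cartan's formula. So the integral of its square vanishes, that is,
$$\|\LL_I\xi\|_{L^2}=\sqrt2\,\|\pi_+\LL_I\xi\|_{L^2}.$$
By Leibniz's rule, $\pi_+\LL_I\xi$ differs from $\LL_I(\pi_+\gamma)$ by terms $(\LL_{I'}\pi_+)\LL_{I''}\xi$ with $|I''|<|I|$. The tensors $\LL_{I'}\pi_+$ are uniformly bounded, and the lemma follows by induction on $|I|$.
\end{proof}

\subsection{The perturbation}
For $\eta\in\Lambda^4_-$, let $A_\eta$ be the traceless symmetric endomorphism whose infinitesimal action on $\Om_t$ is $\eta$. The form
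$$\Theta(\eta)=\exp(A_\eta)^*\Om_t=\Om_t+\eta+Q(\eta)$$
is admissible. Here $Q$ is a smooth equivariant function of $(\Om_t,\eta)$ vanishing to second order at $\eta=0$. We extend it to all $4$-forms by composing with the projection to $\Lambda^4_-$. In each term of the expansion of $\LL_I(Q(\eta)-Q(\eta'))$ with $|I|\le16$, at most one factor carries more than $8$ derivatives. So (\ref{bounded}) and Lemma~\ref{lem-sob} give
$$\|Q(\eta)-Q(\eta')\|\le C\,(\|\eta\|+\|\eta'\|)\,\|\eta-\eta'\|\qquad\text{for }\|\eta\|,\|\eta'\|\le1.$$
By (\ref{small}) and Lemma~\ref{lem-P}, for small $t$ the map
$$\eta\longmapsto P\big(\phi-Q(\eta)\big)$$
is a contraction of a ball about $0$ whose radius does not depend on $t$. Its fixed point $\eta$ is anti-self-dual, with $\|\eta\|=O(t^{2/5})$, and
$$d\Theta(\eta)=d\Om_t+d\phi=d\tilde\Om_t=0 .$$

The operator $d$ has injective symbol on $\Lambda^4_-$, and $\eta$ is uniformly small. So $d\eta+dQ(\eta)=d\phi$ is an overdetermined elliptic system with smooth coefficients, and elliptic regularity shows that $\eta$ is smooth. Thus $\Theta(\eta)$ is a torsion-free $\Spin(7)$-structure.

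Finally, let $t=t(b)$ be a sufficiently small smooth positive function on $B$. In a local trivialization of $\EE_M$, the forms $\Om_t$ and $\phi$ depend smoothly on $b$, and the operator $P$ on $H^{16}$ depends continuously on $b$. Hence the fixed point is continuous in $H^{16}$. The elliptic estimates bound it, locally uniformly in $b$, in every $C^k$ norm, so it is continuous in $C^\infty$. It is the limit of the iteration starting from $0$, which involves only $\Om_t$ and $\phi$. These two forms are determined by the hyperk\"ahler triples, the action of $K$, $\chi_0$ and $t$. This gives the invariance, and completes the proof of Proposition~\ref{prop-glue} and of Theorem~\ref{thm-main}.

\section{Examples}

\subsection{Joyce's first example}
Let $X'$ be the same Kummer surface as $X$, with $k_1$ as in (\ref{action}) and with
$$k_2(x)=(\tfrac12-x_1,x_2,\tfrac12-x_3,x_4).$$
It is a $K$-surface for the same reason as $X$, and (A) holds. The manifold $M$ is the resolution of $T^8/(\Z/2)^4$ which is the first example of \cite{J1}. So Theorem~\ref{thm-main}(iii) gives the last sentence of Theorem~\ref{thm-intro}. We do not need, and have not proved, that the component found here is the one containing Joyce's original metrics.

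\subsection{An example satisfying (B)}
We use Nikulin's description of the fixed set of a non-symplectic involution of a K3 surface \cite[Thm.~4.2.2]{Ni}. Suppose that the invariant lattice has rank $r$ and discriminant group $(\Z/2)^l$. If it is $U(2)\oplus E_8(2)$, the fixed set is empty. If $r\neq10$, the fixed set is the disjoint union of a curve of genus $(22-r-l)/2$ and of $(r-l)/2$ rational curves. Here $U$ is the hyperbolic plane and $E_8$ is negative definite.

Write the elements of $\Lambda=U^3\oplus E_8^2$ as $(u_1,u_2,u_3,v_1,v_2)$, and let $\iota$ be the involution of $U$ which exchanges its two isotropic basis vectors. Define three commuting involutions by
\begin{align*}
k_1(u_1,u_2,u_3,v_1,v_2)&=(\iota u_1,\,-\iota u_2,\,-\iota u_3,\,-v_2,\,-v_1),\\
k_2(u_1,u_2,u_3,v_1,v_2)&=(-\iota u_1,\,u_3,\,u_2,\,-v_2,\,-v_1),\\
\sigma(u_1,u_2,u_3,v_1,v_2)&=(u_1,\,u_2,\,u_3,\,v_2,\,v_1).
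\end{align*}
With $k_3=k_1k_2$, the invariant lattices are
\begin{gather*}
\Lambda^{k_1}=\langle2\rangle\oplus\langle-2\rangle^2\oplus E_8(2),\qquad
\Lambda^{k_2}=\langle-2\rangle\oplus U(2)\oplus E_8(2),\\
\Lambda^{k_3}=U(2)\oplus E_8^2,\qquad
\Lambda^{k_3\sigma}=U(2)\oplus E_8(2),\qquad
\Lambda^K=\langle-4\rangle\oplus E_8(2).
\end{gather*}
So each $\chi_a$-eigenspace has exactly one positive direction. The $(-1)$-eigenlattice of $\sigma$ consists of the vectors $(0,0,0,v,-v)$. It lies in $\Lambda^K$, as (B) requires, and hence $\sigma$ acts trivially on the three $\chi_a$-eigenspaces.

Choose a generic positive vector in each of these eigenspaces, and let $z'$ be their span. The lattice vectors orthogonal to $z'$ are those of $\Lambda^K$, and their squares are divisible by $4$. So $z'\in D^\circ$. The group $K$ acts on $z'$ by rotations, and $\sigma$ acts trivially. Therefore the fibre $X'$ of $\EE$ over $z'$ is a $K$-surface, with an involution $\sigma$ which preserves the triple and commutes with $K$.

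For $k_1$ and $k_2$ we have $r=l=11$, so each of $C_1'$ and $C_2'$ is a single sphere. The symplectic involution $\sigma$ has eight fixed points. It acts holomorphically on each of the two spheres, so exactly two of these points lie on $C_1'$ and two on $C_2'$. None is fixed by $k_3$, since $k_3\sigma$ acts freely. Any one of the remaining points has trivial stabilizer in $K$.

Thus (A) and (B) hold. Parts (i) and (ii) of Theorem~\ref{thm-intro} follow, with $\MM_0$ the component containing $f(B)$.

\end{document}
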